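\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\DD{{\mathcal D}}
\def\e{\varepsilon}
\def\f{\varphi}
\newcommand{\opn}[1]{\pmb|\mathfrak R_{#1}^s\pmb|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Riesz transforms on Cantor sets]
{A short proof of the $L^2$-estimates\\ for Riesz transforms on Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eiderman and Volberg found, up to constant factors, the $L^2$-norm of the
$s$-Riesz transform and the norm of the Riesz operator on regularized Cantor
sets in $\R^d$, $0<s<d$. We give a short proof of their theorem which uses only
Schur's test and orthogonality of martingale differences. The lower bound is
obtained by adding up one inequality over all windows of $N$ consecutive
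generations. The upper bound comes from a telescoping sum and needs no $T(1)$
theorem. The parameters of the regularization are arbitrary, and the proof also
gives Tolsa's theorem for corner Cantor sets. As complements, we show that the
transform is large on a fixed portion of the set, and we estimate the capacity
$\gamma_{s,+}$ without induction on scales or a $T(b)$ theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge1$ and $s\in(0,d)$. Consider a Cantor construction in $\R^d$
whose $j$-th generation has $2^{dj}$ cubes of edge length $\ell_j$. Let $E_n$ be
the union of the cubes of generation $n\ge1$, and let $\mu$ be Lebesgue measure
on $E_n$, normalized to have mass one. Put
$$
\theta_j=\frac{2^{-dj}}{\ell_j^s},\qquad
S=\biggl[\sum_{j=1}^n\theta_j^2\biggr]^{1/2}.
$$
With $K^s(x)=x/|x|^{s+1}$, the Riesz transform and the truncated Riesz operators
of a finite positive measure $\nu$ are
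$$
R_\nu^s(x)=\int K^s(y-x)\,d\nu(y),\qquad
\mathfrak R_{\nu,\e}^sf(x)=\int_{|y-x|>\e}K^s(y-x)f(y)\,d\nu(y).
$$
The first integral converges absolutely for Lebesgue-almost all $x$, and for all
$x$ if $\nu=\mu$. We write $\opn\nu$ for the supremum over $\e>0$ of the norms of
$\mathfrak R_{\nu,\e}^s$ in $L^2(\nu)$. All constants $c,C,C_0$ are positive and
depend on $d$ and $s$ alone.

The problem is to show that $\|R_\mu^s\|_{L^2(\mu)}$ and $\opn\mu$ are comparable
with $S$. For corner Cantor sets with $\ell_{j+1}\le\lambda\ell_j$,
$\lambda<\frac12$, this is due to Mateu and Tolsa \cite{MT} when $\theta_j$ is
nonincreasing, and to Tolsa \cite{T} in general. Tolsa's proof divides the
generations into stopping intervals of several types; the same scheme was
recently used for caloric kernels in \cite{H}. For $d-1<s<d$, far more general
measures are treated by deeper methods in \cite{RT} and \cite{JNRT}.

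Eiderman and Volberg \cite{EV} allowed arbitrary edge lengths, subject only to
the necessary condition that they at least halve at each step, by passing to a
regularized set with two parameters $\alpha$ and $T$. They split $R_\mu^s$ into
blocks, take $T$ large to bound each block from below, and then take $\alpha$
small to make the blocks almost orthogonal. Their upper bound comes from
\cite{ENV}, where it rests on symmetrization of the kernel and on
non-homogeneous Calder\'on--Zygmund theory. Our purpose is to prove both bounds
directly, from one elementary lemma.

\medskip
Here is the construction of \cite{EV}, written one generation at a time. The data
are positive numbers $\sigma_1,\dots,\sigma_n$, $\alpha$, $T$ with
\begin{equation}\label{data}
2\sigma_{j+1}\le\sigma_j\quad(1\le j<n),\qquad 0<\alpha<\tfrac12,\qquad
1<T<\tfrac1{2\alpha}.
\end{equation}
They determine lengths $\ell_j$ and a set $J\subset\{1,\dots,n\}$ containing $1$
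and $n$. Let $\ell_1=\sigma_1$ and $\ell_0=2T\ell_1$. For $1<j<n$, if
$\sigma_j\le\alpha\ell_{j-1}/2$, then $j\in J$ and $\ell_j=\sigma_j$; otherwise
$j\notin J$ and $\ell_j=\ell_{j-1}/2$. If $n>1$, let
$\ell_n=\min\{\sigma_n,\alpha\ell_{n-1}/2\}$. Then
$\alpha\sigma_j\le\ell_j\le\sigma_j/\alpha$ for $1\le j\le n$.

The family $\DD_0$ consists of one closed cube of edge length $\ell_0$, with edges
parallel to the axes. Each $Q\in\DD_{j-1}$ has $2^d$ children of edge length
$\ell_j$, and all these children form $\DD_j$. If $j\notin J$, they are obtained
by bisecting the edges of $Q$. If $j\in J$, they are the corner cubes of the cube
of edge length $2T\ell_j$ concentric with $Q$. The regularized Cantor set $E_n$ is
the union of the cubes in $\DD_n$. Since $T\alpha<\frac12$,
\begin{equation}\label{half}
\text{the children of }Q\in\DD_{j-1}\text{ lie in }\tfrac12Q
\quad\text{if }j\in J,\ j>1,
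\end{equation}
where $\frac12Q$ is the concentric cube of half the edge length.

\section{Main results}

\begin{theorem}\label{main}
For any data \eqref{data} and the corresponding set $E_n$,
\begin{equation}\label{est}
cS\le\|R_\mu^s\|_{L^2(\mu)}\le\opn\mu\le CS,
\end{equation}
with $c,C$ depending only on $d$ and $s$.
\end{theorem}

This contains the main theorem of Eiderman and Volberg \cite[Theorem~2.2]{EV},
which gives \eqref{est} for suitably chosen $\alpha$ and $T$. The whole proof is in
Section~3.

For the lower bound we test $R_\mu^s$ near the left faces of the cubes of
generation $j$. This detects $\theta_j+\dots+\theta_{j+N-1}$, up to an error
which does not depend on $N$. An estimate of this kind, with corners in place of
faces, is due to Tolsa \cite[Lemma~5.5]{T}, who applies it on selected ranges of
generations where the error is smaller than the main term. Our observation is
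that no selection is needed. If the estimate is squared and summed over
\emph{all} $j$, then each $\theta_i^2$ is counted $N$ times and each error only
once, so the errors are absorbed when $N$ is large.

For the upper bound we start from the estimate for the martingale differences of
$R_\mu^s$ in \cite[Lemmas~3.2 and~4.1]{T} (see also \cite[Section~2]{CDMV}), and
prove it for the operator rather than for a single function. The telescoping sum
familiar from proofs of the $T(1)$ theorem (see \cite{BCR}) then gives the result
at once, with no paraproduct or Carleson measure estimates.

The other two results are not used in the proof of Theorem~\ref{main}. The first
inequality below is \cite[(2.6)]{EV}.

\begin{theorem}\label{distr}
For any data \eqref{data} and all $t>0$,
$$
\mu\{|R_\mu^s|>cS\}\ge c,\qquad \mu\{|R_\mu^s|>tS\}\le Ce^{-ct^2}.
$$
\end{theorem}

In \cite{EV} that inequality is derived in two ways: from a statement about
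general measures (Theorem~2.1 there), based on the $L^p$ theory of \cite{NTV},
and from a combinatorial one (Theorem~5.1 there). We neither use nor reprove
these two statements.

Finally, let $\gamma_{s,+}(E)$ be the supremum of the masses $\|\nu\|$ of positive
measures on a compact set $E$ with $\|R_\nu^s\|_{L^\infty(\R^d)}\le1$.

\begin{theorem}\label{capac}
If $T=2$ and $\alpha=\alpha(d,s)$ is small enough, then
$c/S\le\gamma_{s,+}(E_n)\le C/S$.
\end{theorem}

As $\ell_j$ is comparable with $\sigma_j$, this is \cite[Theorem~2.3]{EV}. The
lower bound follows from Theorem~\ref{main} by a standard duality theorem, just as
in \cite{EV}. The difficult half is the upper bound. It is proved in \cite{EV},
after \cite{MTV} and \cite{MT}, by induction on scales and Christ's local $T(b)$
theorem. In Section~5 we obtain it from Bessel's inequality.

\section{Proof of Theorem \ref{main}}

Continue the construction by bisection, so that $\DD_j$, $\ell_j$ and $\theta_j$
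are defined for all $j\ge0$. Each $Q\in\DD_j$ has measure $\mu(Q)=2^{-dj}$. We
discard the boundaries of the cubes, a $\mu$-null set, and write $Q_j(x)$ for the
cube of $\DD_j$ containing $x\in E_n$. Let $M_jf(x)$ be the $\mu$-mean of $f$ over
$Q_j(x)$. The operators $\Delta_j=M_{j+1}-M_j$ are mutually orthogonal projections
in $L^2(\mu)$, and $M_j\to I$ strongly. Norms and scalar products in this section
refer to $\mu$.

Set $\delta=\frac12\min(1,d-s)$, $p_0=0$ and
$p_j=\sum_{i=1}^j2^{-\delta(j-i)}\theta_i$. We have $\theta_0\le2^d\theta_1$, and
$\theta_j=2^{s-d}\theta_{j-1}$ if $j\ge1$, $j\notin J$. Young's convolution
inequality and summation of geometric series give
\begin{equation}\label{sums}
\sum_{j\ge0}p_j^2\le C\sum_{j\ge0}\theta_j^2\le C\sum_{j\in J}\theta_j^2\le CS^2.
\end{equation}

Let $K(u)$ be one of the components of $u/\max(|u|,\e)^{s+1}$, where $\e\ge0$, and
put
$$
Rf(x)=\int K(y-x)f(y)\,d\mu(y),\qquad
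V_jf(x)=\int_{E_n\setminus Q_j(x)}K(y-x)f(y)\,d\mu(y).
$$
We shall use Schur's test in the following form: if $k\ge0$ is symmetric and
$\int k(x,y)\,d\mu(y)\le A$ for almost all $x$, then any integral operator whose
kernel is dominated by $k$ has norm at most $A$ in $L^2$ and in $L^\infty$. In
particular $R$ is bounded, because $\mu$ has bounded density and $s<d$. Since $K$
is odd, $R^*=-R$.

\begin{lemma}\label{lem}
For $j\ge0$, the operator norms in $L^2$ and in $L^\infty$ satisfy
$$
\|V_{j+1}-V_j\|\le C\theta_{j+1},\qquad \|(I-M_j)V_j\|\le Cp_j.
$$
\end{lemma}

\begin{proof}
Let $j\ge1$ and $\rho_j=2^{-dj}\ell_j^{-d}$. Then
$\mu(B(x,r)\setminus Q_j(x))\le C\rho_jr^d$ for every $r>0$. For $j\ge n$ this
holds because $\rho_j$ is the density of $\mu$. For $j<n$, take the least $i\ge j$
with $i+1\in J$. Then $\rho_i=\rho_j$, and $x\in\frac12Q_i(x)$ by \eqref{half}. So
the ball lies in $Q_j(x)$ if $r\le\ell_i/4$, and otherwise it meets at most
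$C(r/\ell_i)^d$ cubes of $\DD_i$. Using this bound on dyadic annuli where
$|y-x|<\ell_j$, and the trivial bound elsewhere, we get
\begin{equation}\label{shell}
\int_{Q_{j-1}(x)\setminus Q_j(x)}\frac{d\mu(y)}{|y-x|^t}\le C\,\frac{2^{-dj}}{\ell_j^t},
\qquad t\in\{s,s+\delta\},\quad j\ge1.
\end{equation}
The case $t=s$ and Schur's test give the first assertion.

Let $k_j(x,y)=\ell_j^\delta|y-x|^{-s-\delta}$ if $Q_j(x)\ne Q_j(y)$, and
$k_j(x,y)=0$ otherwise. By the case $t=s+\delta$, the operator $U_j$ with kernel
$k_j$ satisfies
\begin{equation}\label{U}
\|U_j\|\le C\sum_{i=1}^j(\ell_j/\ell_i)^\delta\theta_i\le Cp_j.
\end{equation}
Next, $|K(u)-K(v)|\le C|u-v|^\delta(|u|^{-s-\delta}+|v|^{-s-\delta})$. This follows
from $|\nabla K(u)|\le C|u|^{-s-1}$ if $|u-v|\le\frac12\min(|u|,|v|)$, and from
$|K(u)|\le|u|^{-s}$ if not. Thus for $x,x'\in Q\in\DD_j$ and $y\notin Q$,
\begin{equation}\label{osc}
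|K(y-x)-K(y-x')|\le C\Bigl(\frac{|x-x'|}{\ell_j}\Bigr)^\delta
\bigl(k_j(x,y)+k_j(x',y)\bigr).
\end{equation}
Integrating against $|f(y)|\,d\mu(y)$ and averaging over $x'\in Q$, we obtain
$|(I-M_j)V_jf|\le C(I+M_j)U_j|f|$. Now apply \eqref{U}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The middle inequality in \eqref{est} holds since
$\mathfrak R^s_{\mu,\e}1\to R_\mu^s$ boundedly as $\e\to0$.

\medskip
{\bf The estimate from above.} As $K$ is odd,
\begin{equation}\label{odd}
\int_X\int_XK(y-x)\,d\mu(y)\,d\mu(x)=0\quad\text{for every Borel set }X.
\end{equation}
Taking $X\in\DD_j$, we see that $M_jRM_j=M_jV_jM_j$; in particular $M_0RM_0=0$.
Since $\Delta_j=\Delta_jM_{j+1}=\Delta_j(I-M_j)$, it follows that
$$
B_j:=\Delta_jRM_{j+1}=\Delta_j\bigl[(V_{j+1}-V_j)+(I-M_j)V_j\bigr]M_{j+1}.
$$
By Lemma~\ref{lem},
\begin{equation}\label{B}
\|B_j\|\le Cp_{j+1}\quad\text{in }L^2\text{ and in }L^\infty.
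\end{equation}
Now telescope:
$$
M_mRM_m=\sum_{j<m}\bigl(\Delta_jRM_{j+1}+M_jR\Delta_j\bigr)
=\sum_{j<m}B_j-\Bigl(\sum_{j<m}B_jM_j\Bigr)^*.
$$
The ranges of the $B_j$ are mutually orthogonal, so each of the last two sums has
norm at most $(\sum_j\|B_j\|^2)^{1/2}\le CS$ in $L^2$. Letting $m\to\infty$ gives
$\|R\|\le CS$.

For $\e>0$, the kernel of $R$ differs from that of the corresponding component of
$\mathfrak R^s_{\mu,\e}$ by at most $\e^{-s}\chi_{\{|y-x|\le\e\}}$. So
$\opn\mu\le CS$ follows from Schur's test and the bound
\begin{equation}\label{growth}
\mu(B(x,r))\le CSr^s,\qquad x\in\R^d,\ r>0.
\end{equation}
To check \eqref{growth}, take the least $j\ge0$ with $\ell_j\le r$. If $j\ge1$,
the ball meets at most $C$ cubes of $\DD_{j-1}$. Hence in all cases its measure is
at most $C2^{-dj}\le C\theta_jr^s$.

\medskip
{\bf The estimate from below.} Take $K(u)=u_1/|u|^{s+1}$, so that $F=R1$ is the
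first component of $R_\mu^s$. The children of a cube of $\DD_i$ with center $z$
have centers $z+(\pm h_i,\dots,\pm h_i)$, where $\ell_{i+1}/2\le h_i\le\ell_i$. Let
$e_i(x)=\pm1$ be the first of these signs for the child $Q_{i+1}(x)$ of $Q_i(x)$.
If the sequence $(e_i(x))_{i\ge0}$ precedes $(e_i(y))_{i\ge0}$ lexicographically,
then $x_1\le y_1$.

Let $N\ge1$ be an integer, to be chosen at the end; until then no constant depends
on it. For $j\ge0$ set
$$
G_j=\{e_j=e_{j+1}=\dots=e_{j+N-1}=-1\},\qquad g_j=2^N\chi_{G_j}-1.
$$
The set $G_j$ is a union of cubes of $\DD_{j+N}$, and it carries the fraction
$2^{-N}$ of the measure of each cube of $\DD_j$. Hence
\begin{equation}\label{g}
M_jg_j=0,\qquad M_{j+N}g_j=g_j,\qquad \|g_j\|_1\le2,\qquad \|g_j\|_2^2\le2^N.
\end{equation}
By \eqref{odd} with $X=Q$ and $X=Q\cap G_j$, $Q\in\DD_j$,
$$
\langle F-V_j1,g_j\rangle
=2^N\int_{G_j}\int_{Q_j(x)\setminus G_j}K(y-x)\,d\mu(y)\,d\mu(x).
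$$
Here $x_1\le y_1$, so the integrand is nonnegative. For $x\in G_j$, the inner domain
contains the disjoint sets
$$
Y_i=\{y\in Q_i(x):e_i(y)=e_{i+1}(y)=1\},\qquad j\le i<j+N.
$$
We have $\mu(Y_i)=2^{-di}/4$. For $y\in Y_i$ we have $y_1-x_1\ge h_i$ and
$|y-x|\le4\sqrt d\,h_i$, whence $K(y-x)\ge ch_i^{-s}\ge c\ell_i^{-s}$. Therefore
$$
\langle F-V_j1,g_j\rangle\ge c\,(\theta_j+\dots+\theta_{j+N-1}).
$$
On the other hand, by \eqref{g} and Lemma~\ref{lem},
$$
|\langle V_j1,g_j\rangle|=|\langle(I-M_j)V_j1,g_j\rangle|\le Cp_j,\qquad
|\langle F,g_j\rangle|^2\le2^N\|(M_{j+N}-M_j)F\|_2^2.
$$
Since the $\theta_i$ are positive, squaring yields
\begin{equation}\label{window}
\sum_{i=j}^{j+N-1}\theta_i^2\le C2^N\sum_{i=j}^{j+N-1}\|\Delta_iF\|_2^2+Cp_j^2,
\qquad j\ge0.
\end{equation}
Add these inequalities for all $j\ge1$, together with $N$ copies of the one for
$j=0$, in which $p_0=0$. Every index $i\ge0$ is then counted at least $N$ and at most
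$2N$ times. By \eqref{sums},
$$
NS^2\le C_0N2^N\|F\|_2^2+C_0S^2.
$$
Choosing $N=\lceil2C_0\rceil$, we conclude that $\|F\|_2\ge cS$.
\end{proof}

\noindent{\bf Remark.} The regularization was used only to obtain \eqref{shell}
and the inequality $\sum_{j\ge0}\theta_j^2\le CS^2$. Both are immediate for a corner
Cantor set with $\ell_{j+1}\le\lambda\ell_j$ for $0\le j<n$, where
$\lambda<\frac12$, if the constants may depend on $\lambda$. So \eqref{est} holds for
these sets as well, which reproves \cite[Theorem~3.1]{T}.

\section{The distribution of values: proof of Theorem \ref{distr}}

The Azuma--Hoeffding inequality \cite{A} says that if a real martingale starts at
$0$ and its increments are bounded in modulus by numbers $a_j$ with
$a^2=\sum a_j^2<\infty$, then its limit exceeds $t$ in modulus with probability at
most $2e^{-t^2/(2a^2)}$. Let $F=R1$ be any component of $R_\mu^s$. Then $M_0F=0$, and
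$|\Delta_jF|=|B_j1|\le Cp_{j+1}$ by \eqref{B}. In view of \eqref{sums},
$\mu\{|F|>tS\}\le2e^{-ct^2}$. This proves the second inequality of the theorem and
shows that $\|F\|_4\le CS$.

Now let $F$ be the first component, and let $X=\{F^2>\frac12\|F\|_2^2\}$. The usual
Paley--Zygmund argument gives
$$
cS^2\le\tfrac12\|F\|_2^2\le\int_XF^2\,d\mu\le\|F\|_4^2\,\mu(X)^{1/2}
\le CS^2\mu(X)^{1/2}.
$$
Thus $\mu(X)\ge c$, and the first inequality follows. \qed

\section{The capacity of $E_n$: proof of Theorem \ref{capac}}

We use two known facts, valid for $0<s<d$.

\smallskip
(a) If $\eta$ is a positive measure on a compact set $E$ such that
$\eta(B(x,r))\le r^s$ for all balls and $\opn\eta\le1$, then
$\gamma_{s,+}(E)\ge c\|\eta\|$. See \cite[Chapter~5]{V}.

\smallskip
(b) If $\nu$ is a finite positive measure with compact support and
$\|R_\nu^s\|_{L^\infty(\R^d)}\le1$, then $\nu(B(x,r))\le Cr^s$ for all balls. See
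\cite{P} and \cite[p.~217]{MPV}, or argue as follows. The Fourier transform of $K^s$
is a nonzero multiple of $\xi|\xi|^{s-d-1}$. The vector field $\psi$ with
$\widehat\psi=\xi|\xi|^{d-s-1}e^{-|\xi|^2}$ is integrable, since its smooth dyadic
piece at frequencies $|\xi|\approx2^{-k}$, $k\ge0$, has $L^1$-norm
$O(2^{-k(d-s)})$. Hence $\sum_i\psi_i*(R_\nu^s)_i$ is bounded by $C$. This function
is a fixed nonzero multiple of the convolution of $\nu$ with a Gaussian. We get (b)
for $r=1$, and for all $r$ by scaling.

\smallskip
By Theorem~\ref{main} and \eqref{growth}, fact (a) applies to $\eta=c\mu/S$. Hence
$\gamma_{s,+}(E_n)\ge c/S$.

For the converse, let $\nu\ne0$ be a positive measure on $E_n$ with
$\|R_\nu^s\|_{L^\infty(\R^d)}\le1$. We must show that $S\le C/\|\nu\|$. As in
\cite{RT}, we work with martingale differences relative to $\nu$ itself. Recall that
$T=2$; the constants below do not depend on $\alpha\in(0,\frac14)$. For $j\le n$ the
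sets $Q\cap E_n$, $Q\in\DD_j$, are disjoint and compact, so $Q_j(x)$ is defined for
every $x\in E_n$. Put
$$
A_j=2^{dj}\sum_{Q\in\DD_j}\nu(Q)^2,\qquad
J'=\{j\in J:A_j>\tfrac32A_{j-1}\}.
$$
By the Cauchy--Schwarz inequality, $\|\nu\|^2=A_0\le A_1\le\dots\le A_n$.

\medskip
{\bf Case 1: $j\in J'$.} By (b),
$\theta_jA_j=\ell_j^{-s}\sum_Q\nu(Q)^2\le C\|\nu\|$. If $j$ is the $k$-th element of
$J'$, then $A_j\ge(3/2)^k\|\nu\|^2$. Therefore
\begin{equation}\label{jumps}
\sum_{j\in J'}\theta_j^2\le C\|\nu\|^{-2}.
\end{equation}

{\bf Case 2: $j\in J\setminus J'$.} Let $z_j(x)$ be the center of $Q_j(x)$, and let
$\bar z_j(x)$ be the $\nu$-mean of $z_j$ over $Q_{j-1}(x)$; cubes of $\nu$-measure
zero are ignored. The vector fields $\f_j=(z_j-\bar z_j)/\ell_j$ are bounded by
$3\sqrt d$ and mutually orthogonal in $L^2(\nu)$. Set
$$
b_j=\frac12\iint_{Q_j(x)\ne Q_j(y)}K^s(y-x)\cdot\bigl(\f_j(y)-\f_j(x)\bigr)
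\,d\nu(x)\,d\nu(y).
$$
Let $\omega_\e\ge0$ be an even, smooth, compactly supported approximate identity. The
kernels $K^s*\omega_\e$ are odd and tend to $K^s$ uniformly away from the origin,
while $\f_j(x)=\f_j(y)$ if $Q_j(x)=Q_j(y)$. Hence
$\int(R_\nu^s*\omega_\e)\cdot\f_j\,d\nu\to-b_j$ as $\e\to0$. Since
$|R_\nu^s*\omega_\e|\le1$ everywhere, Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_{j\in J\setminus J'}b_j^2\le C\|\nu\|^2.
\end{equation}

We now bound $b_j$ from below. Suppose first that $x,y$ lie in different children of
one cube of $\DD_{j-1}$. The nonzero coordinates of $\f_j(y)-\f_j(x)$ equal $\pm3$,
and there is at least one. The corresponding coordinates of $y-x$ have the same signs
and moduli at least $2\ell_j$. Also $|y-x|\le4\sqrt d\,\ell_j$. So the integrand is at
least $c\ell_j^{-s}$. The $\nu\times\nu$-measure of these pairs is
$2^{-dj}(2^dA_{j-1}-A_j)\ge2^{-dj}A_{j-1}/2$. Thus they contribute at least
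$c\theta_jA_{j-1}$ to $b_j$.

The remaining pairs exist only for $j>1$, and contribute
$$
-\int W\cdot\f_j\,d\nu,\qquad\text{where}\quad
W(x)=\int_{E_n\setminus Q_{j-1}(x)}K^s(y-x)\,d\nu(y).
$$
On each $Q\in\DD_{j-1}$ the field $\f_j$ has $\nu$-mean zero, so we may subtract from
$W$ its $\nu$-mean over $Q$. The diameter of $Q\cap E_n$ is at most
$4\sqrt d\,\ell_j\le2\sqrt d\,\alpha\ell_{j-1}$. Hence, by \eqref{osc},
$$
\Bigl|\int W\cdot\f_j\,d\nu\Bigr|\le C\alpha^\delta\iint k_{j-1}\,d\nu\,d\nu.
$$
By \eqref{half}, $k_{j-1}$ varies by at most a factor $C$ on each product
$(Q\cap E_n)\times(Q'\cap E_n)$ with $Q,Q'\in\DD_{j-1}$. At the cost of this factor we
may replace $\nu$ by $f\mu$, where $f=\nu(Q)/\mu(Q)$ on $Q\in\DD_{j-1}$. Since
$\|f\|_{L^2(\mu)}^2=A_{j-1}$, the double integral is at most $Cp_{j-1}A_{j-1}$ by
\eqref{U}. Altogether $b_j\ge(c\theta_j-C\alpha^\delta p_{j-1})A_{j-1}$, and so
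\begin{equation}\label{flat}
\theta_j\le C|b_j|\,\|\nu\|^{-2}+C\alpha^\delta p_{j-1},\qquad j\in J\setminus J'.
\end{equation}

Combining \eqref{sums} with \eqref{jumps}--\eqref{flat}, we obtain
$$
S^2\le C\sum_{j\in J}\theta_j^2\le C\|\nu\|^{-2}+C\alpha^{2\delta}S^2.
$$
For small $\alpha=\alpha(d,s)$ the last term is absorbed, and $\|\nu\|\le C/S$. \qed

\begin{thebibliography}{CDMV}

\bibitem[A]{A} K.~Azuma, \emph{Weighted sums of certain dependent random variables},
T\^ohoku Math. J. \textbf{19} (1967), 357--367.

\bibitem[BCR]{BCR} G.~Beylkin, R.~Coifman and V.~Rokhlin, \emph{Fast wavelet
transforms and numerical algorithms I}, Comm. Pure Appl. Math. \textbf{44} (1991),
141--183.

\bibitem[CDMV]{CDMV} J.~Cuf\'i, J.~J.~Donaire, P.~Mattila and J.~Verdera,
\emph{Existence of principal values of some singular integrals on Cantor sets, and
Hausdorff dimension}, arXiv:2306.05015.

\bibitem[ENV]{ENV} V.~Eiderman, F.~Nazarov and A.~Volberg, \emph{Vector-valued Riesz
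potentials: Cartan type estimates and related capacities}, Proc. London Math. Soc.
\textbf{101} (2010), 727--758.

\bibitem[EV]{EV} V.~Eiderman and A.~Volberg, \emph{$L^2$-norm and estimates from below
for Riesz transforms on Cantor sets}, Indiana Univ. Math. J. \textbf{60} (2011);
numbering as in arXiv:1012.0941.

\bibitem[H]{H} J.~Hern\'andez, \emph{The fractional Lipschitz caloric capacity of
Cantor sets}, arXiv:2506.00712.

\bibitem[JNRT]{JNRT} B.~Jaye, F.~Nazarov, M.~C.~Reguera and X.~Tolsa, \emph{The Riesz
transform of codimension smaller than one and the Wolff energy}, Mem. Amer. Math. Soc.
\textbf{266} (2020).

\bibitem[MPV]{MPV} J.~Mateu, L.~Prat and J.~Verdera, \emph{The capacity associated to
signed Riesz kernels, and Wolff potentials}, J. Reine Angew. Math. \textbf{578}
(2005), 201--223.

\bibitem[MT]{MT} J.~Mateu and X.~Tolsa, \emph{Riesz transforms and harmonic
$\mathrm{Lip}_1$-capacity in Cantor sets}, Proc. London Math. Soc. \textbf{89} (2004),
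676--696.

\bibitem[MTV]{MTV} J.~Mateu, X.~Tolsa and J.~Verdera, \emph{The planar Cantor sets of
zero analytic capacity and the local $T(b)$-theorem}, J. Amer. Math. Soc. \textbf{16}
(2003), 19--28.

\bibitem[NTV]{NTV} F.~Nazarov, S.~Treil and A.~Volberg, \emph{Weak type estimates and
Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Int.
Math. Res. Not. (1998), no.~9, 463--487.

\bibitem[P]{P} L.~Prat, \emph{Potential theory of signed Riesz kernels: capacity and
Hausdorff measure}, Int. Math. Res. Not. (2004), no.~19, 937--981.

\bibitem[RT]{RT} M.~C.~Reguera and X.~Tolsa, \emph{Riesz transforms of non-integer
homogeneity on uniformly disconnected sets}, Trans. Amer. Math. Soc. \textbf{368}
(2016), 7045--7095.

\bibitem[T]{T} X.~Tolsa, \emph{Calder\'on--Zygmund capacities and Wolff potentials on
Cantor sets}, J. Geom. Anal. \textbf{21} (2011), 195--223; numbering as in
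arXiv:1001.2986.

\bibitem[V]{V} A.~Volberg, \emph{Calder\'on--Zygmund capacities and operators on
nonhomogeneous spaces}, CBMS Regional Conf. Ser. in Math. \textbf{100}, Amer. Math.
Soc., 2003.

\end{thebibliography}

\end{document}
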